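\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,xspace}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\slp}{\textsc{slp}\xspace}
\newcommand{\slps}{\textsc{slp}s\xspace}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Cyl}{\mathsf{Cyl}}
\newcommand{\fr}{\mathsf{fr}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\hS}{\widehat{\Sigma}}

\theoremstyle{plain}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title{The compressed word problem in relatively hyperbolic groups in nearly quadratic time}
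\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in a group hyperbolic relative to virtually nilpotent subgroups, one can decide deterministically in $n\log N(\log n)^{O(1)}$ bit operations whether a word of length $N$, given by a straight-line program of size $n$, represents the identity. For arbitrary parabolic subgroups the same bound holds, apart from $O(n\log n)$ operations in those subgroups.
\end{abstract}

\section{Introduction}

Holt and Rees \cite{HR} gave a polynomial time algorithm for the compressed word problem in any group that is hyperbolic relative to free abelian subgroups, extending the theorem of Holt, Lohrey and Schleimer \cite{HLS} for hyperbolic groups. They did not specify the polynomial. Here we obtain a nearly quadratic bound, for a larger class of groups. Throughout, $n$ is the size of the input straight-line program (\slp) and $N$ is the length of the word that it defines, so that $\log N=O(n)$.

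\begin{theoremA}\label{thm:main}
Let $G$ be a finitely generated group that is hyperbolic relative to a finite collection of virtually nilpotent subgroups. Then the compressed word problem for $G$ can be solved deterministically in
\[ O\bigl(n\log N\,(\log n)^\kappa\bigr) \]
bit operations, and hence in $O(n^2(\log n)^\kappa)$, where $\kappa$ is an absolute constant.
\end{theoremA}

Torsion is allowed. So the theorem covers all hyperbolic groups, all lattices in simple Lie groups of rank one with finite centre, and the case of virtually abelian parabolic subgroups raised in the introduction to \cite{HR}. Up to the power of $\log n$, the bound is the cost of evaluating an \slp over $\Z$ by doing $n$ additions of integers with $\log N$ bits. It can also be compared with Je\.z's algorithm \cite{Jez}, which tests two compressed words for equality as strings in $O(n\log N)$ steps when arithmetic on positions has unit cost. We do not prove a matching lower bound.

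We deduce Theorem~\ref{thm:main} from a result with no hypothesis on the parabolic subgroups. A \emph{parabolic operation} forms a product or an inverse in one of those subgroups, and reports which of the previously formed elements, if any, is equal to it.

\begin{theoremA}\label{thm:general}
Let $G$ be a finitely generated group that is hyperbolic relative to a finite collection of subgroups. Then the compressed word problem for $G$ can be solved deterministically using $O(n\log N(\log n)^\kappa)$ bit operations together with $O(n\log n)$ parabolic operations, all on elements of word length $O(N)$.
\end{theoremA}

Schleimer's reduction \cite{Sch} gives the following application.

\begin{corollaryA}\label{cor:aut}
For $G$ as in Theorem~\ref{thm:main}, the word problem in any finitely generated subgroup of $\mathrm{Aut}(G)$ can be solved in $O(n^2(\log n)^\kappa)$ bit operations on words of length $n$.
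\end{corollaryA}

The proofs in \cite{HLS,HR} use the normal forms of automatic structures. Two sides of a triangle of such normal forms need only fellow travel, and the point where they part is found by binary search. We use representatives that agree letter for letter, except on $O(\log N\log n)$ letters near the centre of the triangle. A multiplication then consists of one cancellation of strings and one short repair.

These are canonical representatives in the spirit of Rips and Sela \cite{RS}, from whom we take cylinders, slices, and the choice of a parameter by counting. Their construction was adapted to relatively hyperbolic groups by Dahmani \cite{Dah}, and our handling of torsion is a variant of that of Dahmani and Guirardel \cite{DG}. Cylinders that work for all triangles at once were found for residually finite hyperbolic groups in \cite{PSZ}. What we need is a construction that can be carried out quickly, and before all of the triangles are known. We obtain it by rounding an averaging process of the kind introduced by Mineyev \cite{Min}. We use a sequence of rounding thresholds, one for each height in the \slp, in which each threshold settles the cases left ambiguous by its predecessor.

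Section~\ref{sec:defs} fixes notation, and Section~\ref{sec:relhyp} collects the properties of relatively hyperbolic groups that we use, for which our source is \cite{Osin}. Section~\ref{sec:words} deals with operations on compressed words. We construct the representatives in Section~\ref{sec:geom}, and prove two lemmas that control the cost of computing them in Section~\ref{sec:local}. The algorithm, and the proofs of the three results above, are in Section~\ref{sec:final}.

\section{Definitions and notation}\label{sec:defs}

\subsection{Straight-line programs}
An \slp $\cG$ over a finite alphabet $\Sigma$ is an acyclic context-free grammar with exactly one production for each variable. Each variable $A$ derives a single word $\val(A)\in\Sigma^*$, and $\val(\cG)$ is the word derived by the start variable. The \emph{size} of $\cG$ is the total length of its right-hand sides. In \emph{Chomsky normal form} the productions are $A\to a$ with $a\in\Sigma$, in which case $A$ has \emph{height} $1$, or $A\to BC$, in which case its height is one more than the larger of the heights of $B$ and $C$.

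When $\Sigma$ is an inverse closed generating set of a group $G$, we write $g_A$ for the element represented by $\val(A)$. The \emph{compressed word problem} asks whether $\val(\cG)$ represents the identity. A change of generating set increases $n$ and $N$ by at most constant factors. See \cite{Loh} for further background.

\subsection{Measuring time}
Time means the number of bit operations on a deterministic random access machine, with logarithmic cost for memory access. The group is fixed, and constants may depend on it. We write $\Ot(f)$ for $O(f(\log n)^\kappa)$ with some absolute constant $\kappa$. We may assume that $N\ge2$ and that $n$ exceeds any given constant. All dictionaries are balanced search trees.

The algorithm refers to elements of a parabolic subgroup by \emph{numbers}, assigned in order of first appearance, so that equal elements have equal numbers. Initially the identity and a finite generating set are numbered. A parabolic operation returns the number of a product or of an inverse. All of these numbers will have $O(\log n)$ bits.

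\section{Relatively hyperbolic groups}\label{sec:relhyp}

Let $G$ be finitely generated and hyperbolic relative to the finite collection $\{H_i\}$, in the sense of \cite{Osin}. We may suppose that the collection is nonempty, by including the trivial subgroup. Let $\hS$ be the disjoint union of $\Sigma$ and the sets $H_i\setminus\{1\}$, and let $\Gamma$ and $\hG$ be the Cayley graphs over $\Sigma$ and $\hS$.

Unless we say otherwise, geodesics and the distance $d$ refer to $\hG$. We identify a geodesic $\gamma$ with its sequence of vertices $\gamma(0),\gamma(1),\ldots$. We write $[x,y]$ for a geodesic from $x$ to $y$, and $I(x,y)$ for the union of all of them. Neighbourhoods, however, are taken in $\Gamma$: if $\BB_K$ is the finite ball of radius $K$ about $1$ in $\Gamma$, then the \emph{$K$-tube} of $F\subseteq G$ is $F^{+K}:=F\BB_K$. The Gromov product
\[ (x\cdot y)_v:=\tfrac12\bigl(d(v,x)+d(v,y)-d(x,y)\bigr) \]
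is a $1$-Lipschitz function of $v$, and is at most the distance from $v$ to any $[x,y]$.

An \emph{$H_i$-component} of a path in $\hG$ is a maximal nonempty subpath labelled by letters from $H_i\setminus\{1\}$. Two $H_i$-components are \emph{connected} if they lie in the same left coset of $H_i$. A path is \emph{without backtracking} if no two of its components are connected.

\begin{proposition}\label{prop:osin}
For a suitable finite generating set $\Sigma$ the following hold.
\begin{itemize}
\item[(i)] \cite[Theorem 3.26]{Osin} There is an integer $\nu\ge1$ such that each side of a geodesic triangle lies in the $\nu$-tube of the union of the other two.
\item[(ii)] \cite[Theorem 3.23]{Osin} For each $m$ there is a constant $\ee$ with the following property. Take two paths without backtracking, of length at most $m$, with the same start and the same end. Then any component of one whose ends are more than $\ee$ apart in $\Gamma$ is connected to a component of the other. The start points of connected components are at most $\ee$ apart in $\Gamma$, and so are their end points.
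\item[(iii)] \cite[Proposition 2.29, Lemma 5.4]{Osin} Each $H_i$ is finitely generated and undistorted in $G$.
\end{itemize}
\end{proposition}

We fix $\Sigma$ and $\nu$, and record two consequences of (i).
\begin{itemize}
\item[(P1)] Each side of a geodesic polygon with at most $2^r+1$ sides lies in the $r\nu$-tube of the union of the others. For quadrilaterals we can take $r=2$.
\item[(P2)] For each $K$ there is a $K'$ such that, for a geodesic $\gamma$ and points $p\in\gamma(i)\BB_K$, $q\in\gamma(j)\BB_K$, the set $I(p,q)$ lies in the $K'$-tube of the subpath of $\gamma$ between $\gamma(i)$ and $\gamma(j)$.
\end{itemize}
The first follows by repeated bisection. For the second, fix a geodesic word for each of the finitely many elements of $\BB_K$, and apply (P1) to a quadrilateral.

\begin{lemma}\label{lem:short}
Fix $m$. Given a word $w$ of length at most $m$ over $\hS$, we can list all geodesic words for the same element in time $\Ot(1)$, using $O(1)$ parabolic operations.
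\end{lemma}
\begin{proof}
We first show, by induction on $m$, that we can decide whether $w$ represents an element of a given $H_i$, and if so find its number. In particular we can decide whether $w=_G1$. The case $m=0$ is clear.

Suppose that $w$ has a subword $aw'b$, where $a,b$ are letters from some $H_j$ and the possibly empty word $w'$ represents an element of $H_j$. By induction we can detect this, replace the subword by at most one letter, and deal with the shorter word. So assume that there is no such subword. Then $w$ is without backtracking and its components are single letters.

If $w=w'aw''$ with $a$ a letter from $H_i$, and with $w'$ and $w''$ representing elements of $H_i$, then induction applies again. Suppose not. If $w$ represents an element of $H_i$, then no component of $w$ is connected to the path of length at most $1$ labelled by that element. By Proposition~\ref{prop:osin}\,(ii), all letters of $w$ then lie in $\BB_\ee$. There are finitely many such words, and we consult a table.

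Now make the above replacements in $w$ for as long as possible. By Proposition~\ref{prop:osin}\,(ii), each letter of a geodesic word for $w$ lies in $\Sigma$, or in some $H_i\cap\BB_\ee$, or has the form $bab'$ with $a$ an $H_i$-letter of $w$ and $b,b'\in H_i\cap\BB_\ee$. This leaves boundedly many candidates, and we test each for equality with $w$.
\end{proof}

The \emph{name} of an element of bounded length over $\hS$ is the lexicographically least of its geodesic words, parabolic letters being ordered by their numbers. It depends only on the element, and has $O(\log n)$ bits. A \emph{short product} is the computation, by Lemma~\ref{lem:short}, of the name of $ab$ from the names of $a$ and $b$.

\section{Background on compressed words}\label{sec:words}

We need two tools. The first is the balancing theorem of Ganardi, Je\.z and Lohrey.

\begin{proposition}[{\cite[Theorem 1.2]{GJL}}]\label{prop:balance}
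An \slp of size $n$ whose value has length $N$ can be converted into one in Chomsky normal form with the same value, size $O(n)$ and height $O(\log N)$. This takes $O(n)$ operations on pointers and on integers of $O(\log N)$ bits, and so time $\Ot(n\log N)$.
\end{proposition}

The second is a data structure of the kind introduced by Mehlhorn, Sundar and Uhrig \cite{MSU}. We use the colouring of Cole and Vishkin \cite{CV} and, as in the balanced parsing of Kempa and Kociumaka \cite{KK}, we leave long symbols alone. Such structures usually store exact lengths, which would cost us an extra factor $\log N$. So we give a proof that uses only approximate lengths.

\begin{proposition}\label{prop:words}
Consider words of length $O(N)$ whose letters have $O(\log n)$ bits. We can maintain a growing collection of stored words under the following operations, provided that their number, and the lengths $m$, are polynomially bounded in $n$.
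\begin{itemize}
\item[(i)] Store an explicitly given word of length $m$.
\item[(ii)] Write out the first $m$ letters of a stored word (all of it, if it is shorter), and store the rest.
\item[(iii)] Store the concatenation of two stored words.
\item[(iv)] Given stored words $u,v$, store their longest common prefix and the two remaining suffixes.
\end{itemize}
The first two take time $\Ot(m+\log N)$ and the last two take time $\Ot(\log N)$. The same holds with left and right interchanged.
\end{proposition}
\begin{proof}
Choose $\Lambda=O(\log N)$ such that all words have length less than $2^\Lambda$. For a nonempty word $w$ we define $w_0=w,w_1,\ldots,w_{2\Lambda}$. To get $w_{r+1}$, we cut $w_r$ into blocks and replace each block by a \emph{symbol of level $r+1$}. A dictionary shared by all words assigns symbols to blocks as they appear. Symbols have $b=O(\log n)$ bits.

Each symbol $a$ stands for a word, of length $|a|$ say. We record only a \emph{weight} for it, in floating point form. Letters have weight $1$, and the weight of a block is the sum of the weights of its members, rounded down to $b$ significant bits. We take $b$ large enough that the weight of $a$ is always between $|a|/2$ and $|a|$. With $k:=\lfloor r/2\rfloor$, a symbol of level $r$ is \emph{light} if its weight is less than $2^{k+1}$, and otherwise \emph{heavy}.

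For even $r$, we cut every gap except those between two equal light symbols. The blocks are powers $a^e$, recorded with $e$ in binary. Adjacent light symbols of $w_{r+1}$ are then distinct.

For odd $r$, we cut every gap next to a heavy symbol. A gap between light symbols $a,a'$ is given the colour $2i+a[i]$, where $i$ is the first bit position at which they differ and $a[i]$ is that bit of $a$. Adjacent coloured gaps have different colours. We cut a coloured gap when both adjacent gaps are coloured and have larger colours. So a maximal string of at least two light symbols is cut into blocks of sizes between $2$ and $O(b)$.

This defines a parse tree for $w$, with the following three properties.

\smallskip
(a) \emph{Two adjacent symbols of $w_r$ have total length at least $2^k$.} This is clear for $r=0$, and passes from $r=2k$ to $2k+1$. Of two adjacent blocks in $w_{2k+1}$, either one is a heavy symbol or both have at least two members, which gives the case $2k+2$. In particular $w_{2\Lambda}$ is a single symbol, and we store $w$ by storing that symbol.

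\smallskip
(b) \emph{Whether a position of $w$ separates two symbols of $w_r$ depends only on the part of $w$ at distance less than $2^{k+5}$ from it.} Indeed, the decision to cut a gap of $w_r$ uses at most two symbols on each side. It stops at a heavy symbol, and does not use the identity of that symbol. Light symbols have length less than $2^{k+2}$. So the decision is determined by the letters and the earlier cuts within distance $2^{k+3}$, and we sum these distances over the levels. By (a), any $64$ consecutive symbols of $w_r$ have total length at least $2^{k+5}$.

\smallskip
(c) \emph{If a set $F$ of nodes of a parse tree is closed under taking parents, then the exponents at those nodes have $O(|F|)$ bits in total.} For a block $a^e$ in $w_{2k}$ with $e\ge2$ has weight at least $2^{k-2}e$, by (a). It therefore stays heavy long enough to have a chain of at least $\log_2e-3$ ancestors with one child each. The chains for different such nodes are disjoint.

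\smallskip
We always handle children in the form of powers. Each procedure below works on sets of nodes that are closed under taking parents. At each node it does $\Ot(1)$ dictionary accesses and arithmetic operations on weights and exponents. By (c), it suffices to count those nodes.

For (i) we build the whole tree, which has $O(m+\Lambda)$ nodes by (a). To write out $m$ letters we descend from the root, keeping the first $2\lceil m/2^k\rceil$ available nodes at each level; these cover the first $m$ letters. This also finds the position after the $m$-th letter, where a position is specified by the path from the root to a letter next to it.

Next we explain how to store $w=u'v'$, where $u'$ is the prefix of a stored word $u$ up to a specified position and $v'$ is a specified suffix of a stored word $v$. Either may be empty. Descending along the two paths, we first list the $66$ nodes on either side of each path at each level. Let $P_r$ consist of the symbols of $u_r$ that lie wholly in $u'$, omitting the last $64$, and define $Q_r$ symmetrically for $v'$. By (b), $w_r=P_rX_rQ_r$ for some word $X_r$. A cut inside $X_r$ is either within $2^{k+5}$ of the junction or is one of the $O(1)$ nearby cuts of $u_r$ or $v_r$. So $X_r$ has $O(1)$ symbols, by (a).

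The expansion of $P_{r+1}$ by one level is a prefix of $P_r$, and the remainder $P'_r$ consists of children of listed nodes. Define $Q'_r$ similarly. Then $X_{r+1}$ is obtained by applying the cutting rule to $P'_rX_rQ'_r$, with one further symbol on each side as context. So we can compute $X_0,\ldots,X_{2\Lambda}=w_{2\Lambda}$ using $O(\Lambda)$ nodes. This proves (ii) and (iii).

For (iv), it remains to find the position of the first difference. By temporarily appending two new letters, we may assume that neither word is a prefix of the other. Let $c_r$ be the longest common prefix of $u_r$ and $v_r$. By (b), in each word the first differing letter lies below one of the first $65$ nodes after $c_r$. Suppose that we have, for each word, a list of at most $65$ consecutive nodes that starts just after $c_{r+1}$ and includes the node above that letter. We expand both lists by one level, delete their common prefix, and keep at most $65$ nodes of each. This gives such lists for level $r$. Starting at the roots, we reach the required letters using $O(\Lambda)$ nodes.

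Finally, (a)--(c) are symmetric between left and right.
\end{proof}

\section{Canonical paths in $\hG$}\label{sec:geom}

From now on we assume that $\cG$ is as in the conclusion of Proposition~\ref{prop:balance}, with no unused variables, and we let $h=O(\log N)$ be its height. All constructions in this section commute with left translation by $G$.

\subsection{Fixing the parameters}
Put $M:=10\nu$ and $W:=(4\nu+1)|\BB_{2\nu}|$. For a geodesic $\lambda$, at most $W$ points of $\lambda^{+2\nu}$ have any given distance from $\lambda(0)$. Let
\[ \varepsilon:=\frac1{3W(n^3+1)},\qquad \Theta:=\{3i\varepsilon:1\le i\le n^3\}\subset(0,1/W). \]
We call the elements of $\Theta$ \emph{thresholds}. Let $k\ge100$ be least with $(1-1/W)^{k-1}\le\varepsilon$, and put
\[ \ell:=kM=O(\log n),\qquad R_0:=(h+1)\ell=O(\log N\log n). \]
Note that $R_0\ge2000\nu$.

\subsection{Averaging and rounding}
When $d(v,u)=(i+1)M$ with $i\ge1$, let $E(v,u)$ be the set of points of $I(v,u)^{+\nu}$ at distance $iM$ from $v$. When $d(v,u)=\ell$, start at $u$ and move $k-1$ times, each time from the current point $u'$ to a uniformly chosen point of $E(v,u')$. Let $\mu_{v,u}$ be the distribution of the final point, which is at distance $M$ from $v$. The algorithm will compute these distributions exactly.

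\begin{lemma}\label{lem:flow}
Let $\lambda$ be a geodesic from $v$ of length at least $\ell$, and let $u,u'\in\lambda^{+3\nu}$ be at distance $\ell$ from $v$. Then $\mu_{v,u}$ is supported on at most $W$ points, all in $\lambda^{+2\nu}$, and $|\mu_{v,u}(a)-\mu_{v,u'}(a)|\le\varepsilon$ for all $a\in G$.
\end{lemma}
\begin{proof}
Suppose that $p\in p'\BB_{3\nu}$ with $p'\in\lambda$, and that $d(v,p)=(i+1)M$ with $1\le i<k$. A geodesic $[p,p']$ stays at distance at least $iM+7\nu$ from $v$. By Proposition~\ref{prop:osin}\,(i), each vertex of $\lambda$ or of a geodesic $[v,p]$ that is within $iM+\nu$ of $v$ lies in the $\nu$-tube of the other path. Hence
\[ \lambda(iM)\in E(v,p)\subseteq\lambda^{+2\nu}. \]
This proves the claim about the support. It also shows that, from every such $p$, we move to $\lambda(iM)$ with probability at least $1/W$. So each move multiplies the total variation distance between the two distributions by at most $1-1/W$.
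\end{proof}

For $t\in\Theta$ and $d(v,u)=\ell$, put $\theta_t(v,u):=\{a:\mu_{v,u}(a)>t\}$. This set is nonempty, since $t<1/W$. We call $t$ \emph{safe} for $(v,u)$ if $|\mu_{v,u}(a)-t|>\varepsilon$ for all $a\in G$. The lemma has two consequences.
\begin{itemize}
\item[(T1)] At most $W$ thresholds are unsafe for any one pair.
\item[(T2)] If $\lambda$ is as in the lemma and $t$ is safe for $(v,\lambda(\ell))$, then $\theta_t(v,u)=\theta_t(v,\lambda(\ell))$ for all $u\in\lambda^{+3\nu}$ at distance $\ell$ from $v$.
\end{itemize}
We call $t$ \emph{good} for $(x,y)$ if it is safe for every ordered pair of points at distance $\ell$ in $I(x,y)^{+4\nu}$.

Now let $t_1,\ldots,t_h$ be distinct thresholds. By downward induction on $j$, we define sets $\pi_j(v,y)$ for $1\le j\le h+1$, which record the direction of $y$ as seen from $v$. If $j=h+1$ or $d(v,y)\le\ell$, then $\pi_j(v,y):=\{y\}$. Otherwise
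\begin{align*}
U_j(v,y)&:=\{u: d(v,u)=\ell\text{ and }u\in I(v,a)^{+\nu}\text{ for some }a\in\pi_{j+1}(u,y)\},\\
\pi_j(v,y)&:=\bigcup_{u\in U_j(v,y)}\theta_{t_j}(v,u).
\end{align*}

\begin{lemma}\label{lem:direction}
The set $\pi_j(v,y)$ is nonempty, and each of its elements $a$ satisfies $a=y$ or $(a\cdot y)_v\ge8\nu$. If $j\le h$ and $d(v,y)>\ell$, then for every geodesic $\lambda=[v,y]$ we have
\[ \lambda(\ell)\in U_j(v,y)\subseteq\lambda^{+2\nu}\qquad\text{and}\qquad\pi_j(v,y)\subseteq\lambda^{+2\nu}. \]
\end{lemma}
\begin{proof}
We use downward induction, and may assume that $j\le h$ and $d(v,y)>\ell$. Let $d(v,u)=\ell$ and $a\in\pi_{j+1}(u,y)$. Consider a triangle with sides $\lambda$, $[v,a]$ and $[a,y]$. The last side is a single point or is at distance at least $8\nu$ from $u$. So $u\in\lambda$ implies $u\in[v,a]^{+\nu}$, and $u\in[v,a]^{+\nu}$ implies $u\in\lambda^{+2\nu}$. This proves the claims about $U_j(v,y)$. By Lemma~\ref{lem:flow}, each $a\in\pi_j(v,y)$ lies in $\lambda^{+2\nu}$ at distance $M$ from $v$, and hence $(a\cdot y)_v\ge M-2\nu=8\nu$.
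\end{proof}

\begin{lemma}\label{lem:stable}
Suppose that $t_s$ is good for $(x,y)$, that $v\in I(x,y)^{+4\nu}$, and that $j\le s$. Then $\pi_j(v,y)$ does not depend on $t_{s+1},\ldots,t_h$. Furthermore $\pi_j(v,y)=\pi_j(v,z)$ whenever $(y\cdot z)_v\ge(s-j+2)\ell$.
\end{lemma}
\begin{proof}
We may assume that $d(v,y)>\ell$. Let $\lambda=[v,y]$, and let $V$ be the set of points of $\lambda^{+3\nu}$ at distance $\ell$ from $v$. The vertices of $\lambda$ further than $5\nu$ from $v$ lie in $I(x,y)^{+\nu}$, as we see from the triangle on $v$, $y$ and a point of $I(x,y)$ near $v$. So
\begin{equation}\label{eq:intube}
U_j(v,y)\subseteq V\subseteq I(x,y)^{+4\nu}.
\end{equation}
For $z$ as in the statement, $[y,z]$ is at distance at least $2\ell$ from $v$. So the vertices of $[v,z]$ within $\ell+2\nu$ of $v$ lie in $\lambda^{+\nu}$, and therefore $U_j(v,z)\subseteq V$ too.

If $j=s$, then (T2) shows that $\pi_s(v,y)$ and $\pi_s(v,z)$ both equal $\theta_{t_s}(v,\lambda(\ell))$. If $j<s$, then by downward induction both assertions hold for $\pi_{j+1}(u,\cdot)$ for all $u\in V$, because $(y\cdot z)_u\ge(y\cdot z)_v-\ell$. They therefore hold for $U_j$, and so for $\pi_j$.
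\end{proof}

\subsection{Cylinders and slices}
Define the \emph{cylinder}
\[ \Cyl(x,y):=\{v: v\in I(a,b)^{+2\nu}\text{ for some }a\in\pi_1(v,x),\ b\in\pi_1(v,y)\}. \]
It is symmetric in $x$ and $y$. For any $v$ and such $a,b$, each of the sides $[x,a]$ and $[b,y]$ of a quadrilateral on $x,a,b,y$ is a single point or is at distance at least $8\nu$ from $v$. So (P1) gives
\[ \gamma\subseteq\Cyl(x,y)\subseteq\gamma^{+4\nu}\qquad\text{for every }\gamma=[x,y]. \]
Fix $\gamma$, and for each $v$ in the cylinder choose $\iota(v)$ with $v\in\gamma(\iota(v))\BB_{4\nu}$, taking $\iota(\gamma(i))=i$. For $u,v$ in the cylinder, write $u\prec v$ if $d(u,v)>20\nu$ and $d(x,u)<d(x,v)$. The triangle inequality gives
\begin{equation}\label{eq:order}
\iota(v)-\iota(u)>28\nu\ \Longrightarrow\ u\prec v\ \Longrightarrow\ \iota(v)-\iota(u)>12\nu.
\end{equation}
So $u\prec v$ implies that $d(x,v)-d(x,u)$ and $d(y,u)-d(y,v)$ both exceed $4\nu$. In particular, interchanging $x$ and $y$ reverses $\prec$. Put
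\[ \eta(v):=|\{u:u\prec v\}|-|\{u:v\prec u\}|. \]
By \eqref{eq:order},
\begin{equation}\label{eq:eta}
\iota(v)-\iota(u)>28\nu\ \Longrightarrow\ \eta(u)<\eta(v).
\end{equation}
The \emph{slices} $S_1,\ldots,S_r$ are the nonempty level sets of $\eta$, in increasing order. The \emph{canonical path} $\cS(x,y)$ is the sequence of \emph{terms}
\[ S_0=\{x\},\ S_1,\ \ldots,\ S_r,\ S_{r+1}=\{y\}. \]
We regard the two end terms as distinct from the slices, even if they happen to be equal as sets. The reverse of $\cS(x,y)$ is $\cS(y,x)$.

\begin{lemma}\label{lem:slices}
The union of two consecutive terms has diameter at most $65\nu$, and has at most $W_1:=(56\nu+2)|\BB_{4\nu}|$ points. There is an integer constant $\cc\ge1$ such that, if $u\in S_i$ and $v\in S_j$ with $i\le j$, then both $d(x,v)-d(x,u)$ and $d(y,u)-d(y,v)$ are at least $(j-i)/\cc-\cc$.
\end{lemma}
\begin{proof}
By \eqref{eq:eta}, the values of $\iota$ on two consecutive slices differ by at most $56\nu+1$, since otherwise some vertex of $\gamma$ would have an intermediate value of $\eta$. Similarly $\iota\le28\nu$ on $S_1$, and $\iota\ge d(x,y)-28\nu$ on $S_r$. This proves the first assertion.

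For the second, \eqref{eq:eta} gives $\iota(v)\ge\iota(u)-28\nu$. The slices strictly between $S_i$ and $S_j$ are disjoint, and on them $\iota$ lies between $\iota(u)-28\nu$ and $\iota(v)+28\nu$. So $j-i-1\le(\iota(v)-\iota(u)+56\nu+1)|\BB_{4\nu}|$, and the result follows.
\end{proof}

Given pairs $(x,y)$ and $(x',y')$, call a point $v$ \emph{remote} if
\[ \bigl(x=x'\text{ or }(x\cdot x')_v\ge2R_0\bigr)\quad\text{and}\quad\bigl(y=y'\text{ or }(y\cdot y')_v\ge2R_0\bigr). \]

\begin{proposition}\label{prop:agree}
Suppose that some $t_s$ is good for both $(x,y)$ and $(x',y')$. Then any term of $\cS(x,y)$ that contains a remote point is a term of $\cS(x',y')$ of the same kind (initial, slice or final), with the same predecessor and successor.
\end{proposition}
\begin{proof}
Let $v$ be the remote point, and let $Z$ be the ball of radius $200\nu$ about it. If $u\in Z$ lies in either cylinder, then $\pi_1(u,x)=\pi_1(u,x')$ and $\pi_1(u,y)=\pi_1(u,y')$ by Lemma~\ref{lem:stable}. So the two cylinders agree in $Z$.

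The two relations $\prec$ also agree in $Z$. This is clear if $x=x'$. Otherwise, suppose that $u,w\in Z$ and $u\prec w$ for $(x,y)$. Let $o$ be the vertex of $[u,x]$ at distance $500\nu$ from $u$. It is further than $2\nu$ from $[u,w]$ and from $[x,x']$, so it is within $2\nu$ of $[w,x']$. Therefore
\begin{align*}
d(u,x)+d(w,x')&\ge d(u,o)+d(o,x)+d(w,o)+d(o,x')-4\nu\\
&\ge d(u,x')+d(w,x)-4\nu.
\end{align*}
Since $d(x,w)-d(x,u)>4\nu$, we get $d(x',w)>d(x',u)$, as required. The converse is symmetric.

Now let $u$ be a point of the cylinder with $d(u,v)\le65\nu$. By \eqref{eq:order}, each point outside $Z$ contributes equally to $\eta(u)$ and $\eta(v)$. So $\eta(u)-\eta(v)$ is the same for both pairs. By Lemma~\ref{lem:slices}, these differences determine the slice containing $v$, the adjacent slices, and whether those exist. If the slice is the last one, then $d(v,y)\le65\nu$, and remoteness forces $y=y'$. Likewise $x=x'$ if it is the first. Finally, if the given term is an end term, say $\{x\}$, then $v=x=x'$, and in both paths the first slice consists of the points within $65\nu$ of $x$ that minimise $\eta$.
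\end{proof}

\subsection{Canonical words}
We want to record a canonical path as a word. If $G$ has torsion, then slices can have nontrivial stabilisers, and the orbits of pairs of consecutive terms need not determine the path. So we add some further structure.

Put $Q:=W_1!$. For a nonempty set $S\subseteq G$ of size at most $W_1$ and diameter at most $65\nu$, let $\fr(S):=S\times\{1,\ldots,Q/|S|\}$, with $G$ acting on first coordinates. For each pair $S\subseteq T$ of such sets, choose a bijection $\tau_{S,T}:\fr(S)\to\fr(T)$, equivariantly under $G$. This is possible because the stabiliser of $(S,T)$ acts freely on both sets, and both have $Q$ elements. The algorithm makes this choice for each orbit when it first meets it, and keeps it in a dictionary. It recognises the orbit from the names of the elements of $s^{-1}S$ and $s^{-1}T$, for $s\in S$.

A \emph{framing} of $S$ is a bijection $\{1,\ldots,Q\}\to\fr(S)$. A framing of one term of $\cS(x,y)$ determines framings of all the others: we pass from a term $S$ to an adjacent term $S'$ by
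\[ \tau_{S',S\cup S'}^{-1}\circ\tau_{S,S\cup S'}. \]
The passage from $S'$ to $S$ is the inverse of this.

A \emph{letter} is the $G$-orbit of a pair of consecutive framed terms. We record it by the second coordinates of the $2Q$ values of the two framings, and the table of names of $u^{-1}v$, where $u$ and $v$ run through their first coordinates. This takes $O(\log n)$ bits. The sequence of letters along a framed $\cS(x,y)$ is a \emph{canonical word} for $(x,y)$. It has length $O(d(x,y)+1)$ by Lemma~\ref{lem:slices}. Since $G$ acts freely on framed sets, the word and any one of the framed terms determine all the others.

Changing the initial framing changes the word letter by letter, through an action of the symmetric group on $\{1,\ldots,Q\}$. Reversing the word and each of its letters gives its \emph{inverse}, which is a canonical word for $(y,x)$. Whenever we use Proposition~\ref{prop:words}, we do the corresponding operation on all $2\cdot Q!$ images of the words under these symmetries. So, at the cost of a constant factor, we may also invert stored words and change their framings.

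\section{Some local computations}\label{sec:local}

A word defined by an \slp has few distinct subwords of any given length, because each of them crosses the junction in some production \cite[Lemma 3]{Cha}. Our first lemma is a geometric analogue. For a production $A\to BC$, put $\alpha_A:=(g_B\cdot g_A)_1$.

\begin{lemma}\label{lem:patterns}
Let $A$ be a variable, and let $F\subseteq I(1,g_A)^{+K}$ be nonempty, of diameter at most $D$. Put $L:=D+2K+\nu(\lceil\log_2h\rceil+2)$. Then there are a variable $A'$, of height at most that of $A$, and a translate $F'$ of $F$ that lies in the $(K+2\nu)$-tube of every geodesic $[1,g_{A'}]$, such that either $A'$ has height $1$ or $|d(1,v)-\alpha_{A'}|\le3L$ for all $v\in F'$.
\end{lemma}
\begin{proof}
For each point of $F$ choose a point of $I(1,g_A)$ within $K$ of it in $\Gamma$. These form a set $F_0$ of diameter at most $D+2K$. Fix $p\in F_0$.

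Start with $(x,y)=(1,g_A)$. In general $x^{-1}y=g_{A'}$ for a variable $A'$. If $A'\to BC$, then put $z:=xg_B$ and choose geodesics $[x,z]$ and $[z,y]$. If one of them is further than $L$ from $p$, then discard it, and continue with the ends of the other and the corresponding variable $B$ or $C$. Stop when neither is further than $L$ from $p$, or when $A'$ has height $1$.

At the end, either $x=1$, or $1$ is joined to $x$ by at most $h$ discarded geodesics. In the second case (P1) shows that $[1,x]$ is further than $D+2K+2\nu$ from $p$, and so further than $2\nu$ from $F_0$. The same applies to $[y,g_A]$. By (P1) for quadrilaterals, $F_0$ lies in the $2\nu$-tube of every $[x,y]$. Put $F':=x^{-1}F$.

If $A'$ has height greater than $1$, then $p$ is within $L$ of all three sides of the last triangle. The identity
\[ (y\cdot z)_x=d(x,p)-(x\cdot y)_p-(x\cdot z)_p+(y\cdot z)_p \]
gives $|d(x,p)-\alpha_{A'}|\le2L$. Each point of $F$ is within $L$ of $p$, so the result follows.
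\end{proof}

A \emph{chart} of a finite subset of $G$ is a list of labels for its points, together with the name of $u^{-1}v$ for every pair of its points at distance at most $65\nu$. Its \emph{size} is the number of those pairs. A chart determines the subgraphs of $\Gamma$ and $\hG$ induced on the set.

\begin{lemma}\label{lem:explicit}
There is a constant $K_1$ with the following property. Given points $p,q$ in a chart of size $m$ of a set containing $I(p,q)^{+K_1}$, we can do the following in time $\Ot(m)$, with no parabolic operations.
\begin{itemize}
\item[(i)] List the $O(m)$ thresholds that are unsafe for some pair at distance $\ell$ in $I(p,q)^{+8\nu}$.
\item[(ii)] Compute $\cS(p,q)$, given $t_1,\ldots,t_s$ with $t_s$ good for $(p,q)$.
\end{itemize}
\end{lemma}
\begin{proof}
By (P2) and Lemmas~\ref{lem:flow} and~\ref{lem:direction}, all points and geodesics used below lie in a bounded tube of $I(p,q)$. We choose $K_1$ accordingly. Breadth first searches from $p$ and $q$ find $I(p,q)$, and we restrict the chart to $I(p,q)^{+K_1}$. This set lies in a bounded tube of a single geodesic. So it has $O(1)$ points at any given distance from a given one of its points. Hence distances up to $2\ell$, the corresponding sets $I(\cdot,\cdot)$, and the distributions $\mu_{v,u}$ can each be found in time polynomial in $\ell$; the probabilities are rational numbers of $O(\ell)$ bits. There are $O(m)$ pairs in (i), so that part follows from (T1).

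For (ii), put $V:=I(p,q)^{+4\nu}$. For each $v\in V$ with $d(v,q)>\ell$, let $u_v$ be the vertex at distance $\ell$ along one geodesic $[v,q]$. By \eqref{eq:intube}, $u_v\in U_j(v,q)\subseteq V$. We evaluate $\pi_j(v,q)$ recursively, remembering all values found.
\begin{itemize}
\item If $d(v,q)\le\ell$, the value is $\{q\}$.
\item Otherwise, if $t_j$ is safe for $(v,u_v)$, the value is $\theta_{t_j}(v,u_v)$, by (T2).
\item Otherwise we evaluate $\pi_{j+1}(u,q)$ for the $O(1)$ points $u\in V$ at distance $\ell$ from $v$, and apply the definition.
\end{itemize}
The third case does not occur for $j=s$. Since the $t_j$ are distinct, (T1) shows that for each $v$ it occurs for at most $W$ values of $j$. So, although the recursion may be deep, finding $\pi_1(v,q)$ for all $v\in V$ takes only $O(m)$ evaluations. We find the sets $\pi_1(v,p)$ in the same way.

All points of these sets are within $\ell$ of $v$, so we can test whether $v\in\Cyl(p,q)$ in time $\Ot(1)$. Now sort the cylinder by $\iota$. By \eqref{eq:order}, this order determines the contributions to $\eta(v)$ of all but $O(1)$ points, and we check those directly. Sorting by $\eta$ gives the slices.
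\end{proof}

\section{The final step}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The algorithm has rounds $s=1,\ldots,h$. In round $s$ it chooses a new threshold $t_s$ that is good for $(1,g_A)$ for every variable $A$ of height at most $s$. It then stores a canonical word $w_A$ for $(1,g_A)$, for each $A$ of height $s$. By Lemma~\ref{lem:stable}, these words remain canonical whatever thresholds are chosen later.

In round $1$ the relevant tubes contain no pairs at distance $\ell$, so any $t_1$ is good. We compute charts directly by Lemma~\ref{lem:short}, and the words $w_A$ by Lemma~\ref{lem:explicit}.

Now let $s\ge2$. We do Steps 1 and 2 below for each variable of height $s$, then Step 3 once, and then Step 4 for each of those variables. For a production $A\to BC$ we write
\[ x:=1,\quad y:=g_B,\quad z:=g_A,\qquad \alpha:=(y\cdot z)_x,\quad\beta:=(x\cdot z)_y,\quad\alpha':=(x\cdot y)_z. \]
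So $\alpha=\alpha_A$ and $d(x,z)=\alpha+\alpha'$. These three numbers are used only in the analysis. Put $R:=\cc(10R_0+\cc)=\Ot(\log N)$. By Lemma~\ref{lem:slices}, advancing $R$ or more steps along a canonical path takes us at least $10R_0$ further from its start, and at least $10R_0$ closer to its end. Whenever we are told to move past an end of a path, we stop at the end term.

\medskip\noindent\textbf{Step 1: cancellation.}
Regard $w_C$ as a canonical word for $(y,z)$. Change its framing so that it starts with the framing of $\{y\}$ with which $w_B$ ends. Then compute
\[ w_B=w_1w_0,\qquad w_C=w_0^{-1}w_2 \]
with $w_0$ as long as possible. The word $w_1$ ends, and $w_2$ starts, at a framed term common to $\cS(x,y)$ and $\cS(y,z)$. We call this the \emph{meeting term}, and let $o$ be one of its points.

The threshold $t_{s-1}$ is good for $(y,x)$ and $(y,z)$. If $d(y,o)\le\beta-2R_0$, then $o$ is remote for these pairs and is neither $x$ nor $z$, so Proposition~\ref{prop:agree} allows a further letter to be cancelled. Hence $d(y,o)>\beta-2R_0$. Since $o$ is within $4\nu$ of both $[x,y]$ and $[y,z]$, we have
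\begin{equation}\label{eq:meet}
d(x,o)\le\alpha+3R_0,\qquad d(z,o)\le\alpha'+3R_0,\qquad d(y,o)\le\beta+8\nu.
\end{equation}

Let $S^-$ be the term $R$ steps before the meeting term in $\cS(x,y)$, and let $p$ be a point of the term $2R$ steps before it. Define $S^+$ and $q$ in the same way, moving forwards in $\cS(y,z)$. By \eqref{eq:meet}, we have the following.
\begin{itemize}
\item[$(*)$] Either $S^-$ is the initial term and $p=x$, or all terms of $\cS(x,y)$ up to and including $S^-$ lie within $\alpha-7R_0$ of $x$. Either $S^+$ is the final term and $q=z$, or all terms of $\cS(y,z)$ from $S^+$ onwards lie within $\alpha'-7R_0$ of $z$.
\end{itemize}

\noindent\textbf{Step 2: constructing a chart.}
Write out the last $3R$ letters of $w_1$, the first $R$ letters of $w_0$ and the first $3R$ letters of $w_2$. Let $Y$ be the union of the terms at the ends of these letters. We claim that $I(p,q)^{+K_1}\subseteq Y^{+K}$ for a constant $K$.

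Let $\gamma=[x,z]$. By $(*)$ and Proposition~\ref{prop:osin}\,(i), there are vertices $p',q'$ of $\gamma$ within $5\nu$ of $p,q$ in $\Gamma$, with $d(x,p')\le\alpha\le d(x,q')$. By (P2), it is enough to show that each vertex of $\gamma$ between $p'$ and $q'$ lies in $Y^{+\nu}$. Such a vertex lies in $v\BB_\nu$ for some vertex $v$ of $[x,y]$ or $[y,z]$; by symmetry suppose the former. Then
\[ d(x,v)\ge d(x,p)-6\nu\qquad\text{and}\qquad d(y,v)\ge\beta-\nu\ge d(y,o)-9\nu. \]
So the slice of $\Cyl(x,y)$ containing $v$ is not $R$ or more steps before the term from which we chose $p$, and not $R$ or more steps after the meeting term. Thus $v\in Y$, which proves the claim.

We now compute a chart of $Y^{+K}$. List the points of the terms making up $Y$ as $a_0,\ldots,a_m$, with repetitions, first following $\cS(x,y)$ towards $y$ and then following $\cS(y,z)$ away from $y$. We call the two parts of the list its \emph{legs}. We have $m=O(R)$, and the names of the elements $a_i^{-1}a_{i\pm1}$ are recorded in the letters. By Lemma~\ref{lem:slices}, two points on one leg whose distances from $y$ differ by $O(1)$ have indices that differ by $O(1)$.

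Put $D:=2K+65\nu$. There is a constant $D'$ such that, whenever $d(a_i,a_j)\le D$, we can get from $(i,j)$ to a pair of equal indices by changing one index by $1$ at a time, with the two points always at distance at most $D'$. If the points are on the same leg, this is clear because $|i-j|$ is bounded. Otherwise their distances from $y$ are at most $\beta+O(1)$. We repeatedly move whichever is further from $y$ one place towards the common end of the legs. By Lemma~\ref{lem:slices}, their distances from $y$ stay within $O(1)$ of each other and below $\beta+O(1)$. So the points stay a bounded distance apart, by Proposition~\ref{prop:osin}\,(i) applied to $[y,x]$ and $[y,z]$. Once either reaches the common end, we are in the first case.

Hence a search that starts from the pairs $(i,i)$, and continues only from pairs at distance at most $D'$, finds the name of $a_i^{-1}a_j$ whenever $d(a_i,a_j)\le D$. It visits $O(R)$ pairs, and uses $O(1)$ short products at each. Multiplying on both sides by elements of $\BB_K$, and identifying equal points, gives a chart of $Y^{+K}$ of size $O(R)$.

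\medskip\noindent\textbf{Step 3: choosing the threshold.}
Apply Lemma~\ref{lem:explicit}\,(i) to each of the pairs $(p,q)$ found in this round. Let $t_s$ be the least threshold that has not been used, and has not been listed as unsafe in this or any earlier round. In the whole algorithm only $O(nR)=O(n^2\log n)$ of the $n^3$ thresholds are excluded, so $t_s$ exists. It is good for all the pairs $(p,q)$ found so far.

We must check that $t_s$ is good for $(1,g_A)$ whenever $A$ has height at most $s$. Let $F$ be a pair at distance $\ell$ in $I(1,g_A)^{+4\nu}$. Apply Lemma~\ref{lem:patterns}, in which now $L\le R_0$. The variable $A'$ cannot have height $1$, since $F'$ has diameter $\ell$. So Step 1 has been done for $A'$, and we use the notation of that step for $A'$.

Each point of $F'$ lies in $v\BB_{6\nu}$ for a vertex $v$ of $[x,z]$ with $|d(x,v)-\alpha|\le3R_0+6\nu$. By $(*)$, each of $[x,p]$ and $[q,z]$ is a single point or is further than $2\nu$ from $v$. So $v\in[p,q]^{+2\nu}$ by (P1), and $F'\subseteq I(p,q)^{+8\nu}$. Thus $t_s$ is safe for both orderings of $F'$, and hence of $F$.

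\medskip\noindent\textbf{Step 4: constructing $w_A$.}
Now $t_s$ is good for $(x,y)$, $(y,z)$, $(x,z)$ and $(p,q)$, so we can compare their canonical paths by Proposition~\ref{prop:agree}.

A point within $\alpha-7R_0$ of $x$ is remote for $(x,y)$ and $(x,z)$. So, by $(*)$, the part of $\cS(x,y)$ up to $S^-$ is an initial segment of $\cS(x,z)$. Likewise the part of $\cS(y,z)$ from $S^+$ onwards is a final segment of $\cS(x,z)$. The term $S^-$ comes before $S^+$ in $\cS(x,z)$. This is clear if either is an end term, and otherwise it follows from $(*)$ and \eqref{eq:eta}.

Let $v$ be a point of one of the terms of $\cS(x,z)$ from $S^-$ to $S^+$. If $p\ne x$, then $p$ lies in a term of $\cS(x,z)$ that is at least $R$ steps earlier, and so
\[ (x\cdot p)_v\ge d(x,v)-d(x,p)\ge10R_0. \]
Similarly $q=z$ or $(z\cdot q)_v\ge10R_0$. So $v$ is remote for $(x,z)$ and $(p,q)$. It follows that the terms of $\cS(x,z)$ from $S^-$ to $S^+$ occur consecutively in $\cS(p,q)$.

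We compute $\cS(p,q)$ by Lemma~\ref{lem:explicit}\,(ii). Since $S^-$ and $S^+$ are known subsets of the chart, we can locate them in it. We carry the given framing of $S^-$ along to $S^+$, and read off a word $w'$ of length $O(R)$ from the chart. Finally we let $w_A$ be the concatenation of the prefix of $w_1$ that ends at $S^-$, the word $w'$, and the suffix of $w_2$ that starts at $S^+$, with the framing of that suffix changed to match the end of $w'$. This is a canonical word for $(1,g_A)$.

\medskip\noindent\textbf{The answer.}
The path $\cS(1,1)$ has exactly one slice, so its canonical words have two letters. If the word stored for the start variable is longer than that, then $\val(\cG)\ne_G1$. Otherwise one short product decides the question.

\medskip\noindent\textbf{The cost.}
For each of the $O(n)$ variables we use $O(1)$ of the operations of Proposition~\ref{prop:words}, with $m=O(R)$. We also use $O(R)$ short products, and apply Lemma~\ref{lem:explicit} to a chart of size $O(R)$. Including the initial balancing, the total time is $\Ot(n\log N)$.

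To bound the number of parabolic operations, we keep the results of all short products in a dictionary, and never repeat one. Each short product in Step 2 has the form $(a^{-1}b)(b^{-1}c)$, where $\{a,b,c\}$ has bounded diameter and lies in a bounded tube of $[x,y]\cup[y,z]$. For a sufficiently large constant $K_2$, such a triple lies in a bounded tube of just one of these two geodesics unless $|d(y,a)-\beta|\le K_2$. Indeed, nearer to $y$ each geodesic is in the $\nu$-tube of the other, and further from $y$ the triple cannot be close to both. There are $O(1)$ exceptional triples for each variable.

Fix one geodesic $[1,g_{A'}]$ for each variable $A'$. By Lemma~\ref{lem:patterns}, every other triple has a translate in a bounded tube of a fixed subpath, of length $O(\log n)$, of one of these geodesics. So there are $O(n\log n)$ triples up to translation. There are therefore $O(n\log n)$ different short products, each needing $O(1)$ parabolic operations.

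Finally, apply (P1) to the polygon formed by $[1,g_A]$ and the at most $N$ edges labelled by $\val(A)$. Together with (P2), this shows that all points in our charts, and all vertices of geodesics between nearby pairs of them, are within $O(N)$ of $1$ in $\Gamma$. So the letters in all of our names have length $O(N)$ over $\Sigma$. Each element handled in Lemma~\ref{lem:short} is a product of boundedly many such letters, their inverses and constants. By Proposition~\ref{prop:osin}\,(iii), it has word length $O(N)$ in its parabolic subgroup.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each $H_i$ is finitely generated, and has a torsion-free nilpotent subgroup of finite index. That subgroup embeds in a group of unitriangular integer matrices \cite[Chapter 5]{Seg}. Inducing this representation gives a faithful representation of $H_i$ over $\Z$ in which the entries are bounded by a polynomial in the word length. So the elements that arise in Theorem~\ref{thm:general} are matrices of fixed size with entries of $O(\log N)$ bits. With fast integer multiplication, and a dictionary of the matrices seen so far, a parabolic operation takes time $\Ot(\log N)$. The result now follows from Theorem~\ref{thm:general}.
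\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:aut}]
We follow \cite{Sch}. Let $\phi_1\cdots\phi_n$ be a word in a fixed finite set of automorphisms. Introduce variables $A_{i,a}$ for $0\le i\le n$ and $a\in\Sigma$, with $A_{0,a}\to a$ and $A_{i,a}\to A_{i-1,b_1}\cdots A_{i-1,b_r}$, where $b_1\cdots b_r$ is a fixed word for $\phi_i(a)$. These productions have total size $O(n)$, and $\val(A_{n,a})$ represents $\phi_1\cdots\phi_n(a)$. So it suffices to apply Theorem~\ref{thm:main} to $\val(A_{n,a})a^{-1}$ for each $a\in\Sigma$.
\end{proof}

\end{document}
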